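\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ax}{Ax}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TT}{\mathbb{T}}

\title{Every word that is not a proper power is universal\\
for the automorphism group of the random graph}
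\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if an element $w$ of a free group is not a proper power, then every automorphism of the random graph is a value of $w$. This confirms a conjecture of Droste and Truss from 2006, which was known for particular families of words.

The same proof applies to the random tournament, to random directed and edge-coloured graphs, and to random hypergraphs and hypertournaments of every arity. In each case the surjective word maps are exactly those of words that are not proper powers. We adapt the look-ahead method that Marimon and Pinsker devised for mixed identities, with a notion of rank supplied by the Cohen--Lyndon theorem.
\end{abstract}

\section{Introduction}

A basic test of the richness of a group $G$ is which equations can be solved in it. The first equations to consider have the form
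\[w(x_1,\dots,x_r)=g\;,\]
where $g\in G$ and $w$ belongs to the free group on $x_1,\dots,x_r$. The word $w$ is \textbf{universal} for $G$ if there is a solution in $G$ for every $g$, that is, if the word map $w\colon G^r\to G$ is surjective. For instance, Ore~\cite{Ore} showed that the commutator is universal for $\Sym(\mathbb N)$.

In permutation groups there is an immediate obstruction. Call $w$ a \textbf{proper power} if $w=v^d$ for some word $v$ and some $d\geq2$; this includes the trivial word. A permutation consisting of a single infinite cycle has no proper roots, and so is not a value of such a word. By work of Mycielski~\cite{Myc} and Lyndon~\cite{Lyn} (see Dougherty and Mycielski~\cite{DM}), every other word is universal for $\Sym(\mathbb N)$. Results of the same kind for groups of order automorphisms are due to Adeleke and Holland~\cite{AH}.

Droste and Truss~\cite{DT} took up the question for the \textbf{random graph} $R$. This is the unique countable graph in which, for any disjoint finite sets of vertices $U$ and $V$, some further vertex is adjacent to everything in $U$ and to nothing in $V$~\cite{Cam}. They proposed that the answer is the same as for the symmetric group:

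\begin{conjecture}[\cite{DT}]\label{conj}
A word is universal for $\Aut(R)$ if and only if it is not a proper power.
\end{conjecture}

They established this for certain families of words, using the generic automorphisms of~\cite{Tru} and approximations to them; see also the account in~\cite{HJMP}. As far as we know, the general case has remained open. Two features of the symmetric group are missing here. First, a permutation is determined up to conjugacy by its cycle type, whereas conjugacy in $\Aut(R)$ is Borel complete~\cite{CES}. Second, solutions on disjoint $g$-invariant sets can no longer be combined, since the edges between those sets must also be preserved. A direct back-and-forth construction meets a further problem. We may prescribe how a new vertex $a$ is joined to finitely many old ones, but we have no say in whether $a$ is joined to $ga$.

We overcome these difficulties for all words and all automorphisms.

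\begin{thmx}[Corollary~\ref{cor:main}]\label{thmA}
Let $w(x_1,\dots,x_r)$ be a word that is not a proper power. For every $g\in\Aut(R)$ there are $g_1,\dots,g_r\in\Aut(R)$ with $w(g_1,\dots,g_r)=g$. Thus Conjecture~\ref{conj} holds.
\end{thmx}

Little about graphs is needed. Let $k\geq2$, and let $\cC$ be a finite set of \textbf{colours} with an action of $\Sym(k)$. A \textbf{$\cC$-structure} assigns a colour to each injective $k$-tuple of its points, equivariantly with respect to permutations of the coordinates. The Fra\"iss\'e limit of the class of all finite $\cC$-structures is the \textbf{random $\cC$-structure}.

\begin{thmx}[Corollary~\ref{cor:main}]\label{thmB}
Let $M$ be the random $\cC$-structure, where $|\cC|\geq2$. A word is universal for $\Aut(M)$ if and only if it is not a proper power.
\end{thmx}

The following structures are of this form.
\begin{itemize}
\item The random graph, the random $k$-uniform hypergraphs, and their versions with any finite number of edge colours. Here $\Sym(k)$ acts trivially on $\cC$.
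\item The random tournament, the random oriented graph, and the random directed graph. Here $k=2$, there are two, three, or four colours respectively, and the transposition swaps two of them.
\item The generic $k$-hypertournaments, where $\Sym(k)$ acts on two colours through the sign. For $k\geq3$ their automorphism groups have no dense conjugacy class~\cite{BSWY}, so there are no generic automorphisms to work with.
\end{itemize}

Our strategy comes from the proof by Marimon and Pinsker~\cite{MP} that groups acting with no algebraicity have only singular mixed identities. They follow a point through a word with constants and observe that some steps are forced by earlier ones. They therefore make each free choice so that a finite \emph{foreseeable future} of the new point under the constants is already in good position. A strengthening of Neumann's lemma, which they call \emph{higher Neumann}, provides such choices, and a rank with values in a free group confines the coincidences that cannot be avoided. They use this to make an equation fail at one point. We use it to make an equation with the single constant $g$ hold at every point.

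This change of goal requires two further ingredients. Their rank is replaced by distance in the Bass--Serre tree of the Cohen--Lyndon decomposition of the normal closure of $w$. This shows that new $g$-orbits can be chosen in such an order that the relations beyond our control are never prescribed in advance. We also need a gluing result (Proposition~\ref{prop:glue}), which says that a finite amount of foresight suffices even when the orbit of a new point eventually closes up or runs into an old one. Its proof uses Stallings graphs~\cite{Sta} and is in the spirit of small cancellation theory.

\section{Preliminaries}

\begin{notation}
Throughout, $F$ is the free group on $x_1,\dots,x_r$, and $w\in F$ is not a proper power. Conjugate words have the same values in any group, so we assume that $w$ is cyclically reduced. We write $w=s_n\cdots s_1$, where each $s_i$ is a generator or the inverse of one, and put $u_i:=s_i\cdots s_1$ for $0\leq i<n$. Groups act on the left unless we say otherwise.
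\end{notation}

\subsection{One-relator groups and rank}

Let $m\in\{2,3,\dots,\infty\}$. Let $\Gamma$ be the quotient of $F$ by the normal closure of $w^m$, with $\Gamma:=F$ if $m=\infty$, and let $W\leq\Gamma$ be generated by the image of $w$. We use two classical theorems, both stated for a word $w$ that is not a proper power.

\begin{fact}[Cohen and Lyndon~\cite{CL}]\label{fact:CL}
The normal closure $N_0$ of $w$ in $F$ has a transversal $T\subseteq F$ such that the elements $t^{-1}wt$, for $t\in T$, form a free basis of $N_0$.
\end{fact}

\begin{fact}[Karrass, Magnus, and Solitar~\cite{KMS}]\label{fact:KMS}
Every element of finite order in $\Gamma$ is conjugate to an element of $W$.
\end{fact}

\begin{lemma}\label{lem:rank}
The group $W$ has order $m$. Moreover, there are a strict partial order $\prec$ on $W\backslash\Gamma$ and a function $\rk\colon\Gamma\to\mathbb N$, called \textbf{rank}, such that the following hold.
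\begin{enumerate}
\item The order is invariant under right multiplication by $W$, and each coset has finitely many predecessors. The rank is constant on double cosets $WeW$, we have $\rk(1)=0$, and $We\prec We'$ implies $\rk(e)<\rk(e')$.
\item If $e\in\Gamma$, $f\in\Gamma\setminus W$, and $h\in W\setminus\{1\}$, then $We\prec Wfe$ or $We\prec Wfhe$.
\item If $f\in\Gamma\setminus W$, then $W\cap f^{-1}Wf=\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the image of $N_0$ in $\Gamma$. For finite $m$, since $F=TN_0$, the kernel of $F\to\Gamma$ is the normal closure in $N_0$ of the elements $t^{-1}w^mt$. So, for any $m$, Fact~\ref{fact:CL} shows that $N$ is the free product of the groups $t^{-1}Wt$, and that these have order $m$.

Under right multiplication by $N$, the cosets $Wt$ represent the orbits on $W\backslash\Gamma$, and their stabilisers are the free factors. Hence the graph on $(W\backslash\Gamma)\sqcup N$ which joins each $v\in N$ to each $Wtv$ is the Bass--Serre tree of this free product~\cite{Ser}. The group $N$ acts on it with trivial edge stabilisers.

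Let $\rk(e)$ be the distance from $W$ to $We$. Let $We\prec We'$ mean that $We\neq We'$ and that $We$ lies on the geodesic from $W$ to $We'$. As the subgroup $W\leq N$ fixes the vertex $W$, we obtain (1). In (2), the element $e^{-1}he$ fixes the vertex $We$, fixes no edge, and sends $Wfe\neq We$ to $Wfhe$. So these last two vertices lie in different components of the complement of $We$, and at most one of those components contains $W$. Finally, (3) holds because an element fixing two vertices fixes an edge.
\end{proof}

\begin{definition}
A \textbf{line} of a $\Gamma$-set $Y$ is an orbit of $W$. It is \textbf{regular} if $W$ acts freely on it.
\end{definition}

For $V\leq W$, the lines of $\Gamma/V$ correspond to the double cosets $WeV$. We call the line $W/V$ the \textbf{root}. By Lemma~\ref{lem:rank}(1), each line of $\Gamma/V$ has a rank. We write $Z\prec Z'$ for two lines if this holds for some cosets representing them. This is again a strict partial order in which every element has finitely many predecessors.

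\subsection{Random structures}

Fix $k\geq2$ and a non-empty finite $\Sym(k)$-set $\cC$. A \textbf{one-point extension} of a finite $\cC$-structure $A$ is a $\cC$-structure on $A\sqcup\{*\}$ extending it. The random $\cC$-structure $M$ is, up to isomorphism, the only countable $\cC$-structure with the \textbf{extension property}: every one-point extension of a finite $A\subseteq M$ is realised by infinitely many points of $M\setminus A$.

The next condition plays the role that the higher Neumann property has in~\cite{MP}. We verify in Section~\ref{sec:random} that it always holds when $|\cC|\geq2$.

\begin{definition}
An automorphism $g$ of $M$ is \textbf{spreading} if, for every finite $\Sigma\subseteq\langle g\rangle\setminus\{1\}$, every one-point extension of a finite subset of $M$ has infinitely many realisations that are moved by all members of $\Sigma$.
\end{definition}

\subsection{Cores, axes, and tracks}\label{sec:graphs}

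In this subsection $\Gamma=F$. We regard an $F$-set $Y$ as a graph, with an edge marked $x_i$ from $y$ to $x_iy$ for all $y$ and $i$. For $Y=F$ this is the Cayley tree $\TT$, on which $F$ acts by automorphisms through right multiplication. For $y\in Y$, the map
\[o_y\colon\TT\to Y\;,\qquad u\mapsto uy\]
is a covering of the component of $y$. The \textbf{bridge} between two disjoint subtrees of $\TT$ is the shortest path joining them. It is contained in every subtree that meets both.

\begin{definition}
A subgraph $S\subseteq Y$ is a \textbf{core} if $o_y^{-1}(S)$ is a non-empty subtree of $\TT$ for every $y\in Y$. Equivalently, $Y$ is obtained by attaching trees to the vertices of $S$. We call $Y$ \textbf{finitely presented} if it has a finite core.
\end{definition}

We use the following standard properties (cf.~\cite{Sta}). A core contains every periodic bi-infinite reduced path. In a finitely presented $F$-set, every finite set lies in a finite core. Finally, suppose that a marked graph $S$ is \textbf{folded}, meaning that no two edges with the same mark have the same origin or the same terminus. Attaching trees then turns $S$ into a core of an $F$-set, its \textbf{completion}. Every mark-preserving map from $S$ to an $F$-set extends uniquely to an $F$-map on the completion.

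\begin{definition}
The \textbf{axis} $\Ax(f)$ of a coset $Wf$ is the bi-infinite geodesic of $\TT$ through the vertices $u_iw^jf$, where $0\leq i<n$ and $j\in\mathbb Z$. The vertex $u_iw^jf$ has \textbf{phase} $i$ on this axis.

A \textbf{flag} at a vertex $p\in Y$ is a pair $(p,i)$ with $0\leq i<n$. It \textbf{belongs} to the line $Wu_i^{-1}p$. The \textbf{track} of the line $Wfy$ is the path $o_y(\Ax(f))$, with phases recorded.
\end{definition}

Thus a track runs through exactly the flags that belong to its line. It is periodic if the line is finite, and repeats no flag if the line is infinite.

\begin{fact}\label{fact:overlap}
If two stretches of tracks run along the same path of $n$ edges, then they consist of the same flags. In particular, the axes of distinct cosets share fewer than $n$ edges.
\end{fact}

\begin{proof}
The word $w$ is not a proper power, and no non-trivial element of $F$ is conjugate to its inverse. So the $2n$ cyclic permutations of $w$ and $w^{-1}$ are distinct words. Hence the marks along $n$ edges determine the direction and the phases.
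\end{proof}

\section{Proof of the Main Theorem}

\subsection{Outline and notation}

In this section $M$ is the random $\cC$-structure and $g\neq1$ is a spreading automorphism of $M$. Let $m$ be the order of $g$, and define $\Gamma$ and $W$ accordingly. Sending $w$ to $g$ identifies $W$ with $\langle g\rangle$, so $W$ acts on $M$.

We want to extend this action to $\Gamma$. We shall build an abstract $\Gamma$-set $Y$ and match its lines, one at a time, with the orbits of $g$.

\begin{definition}
Let $L$ be a union of lines of a $\Gamma$-set $Y$. A \textbf{labelling} of $L$ is a $W$-equivariant map $\lambda\colon L\to M$. It is \textbf{coherent on} $B\subseteq L$ if it is injective on $B$, and if $\lambda(\bar y)$ and $\lambda(f\bar y)$ have the same colour whenever $f\in\Gamma$ and both $\bar y$ and $f\bar y$ are injective $k$-tuples from $B$.
\end{definition}

Suppose that we label a new line $Z$ by sending some $z\in Z$ to $a\in M$. The extension property controls finitely many of the tuples having exactly one entry in $Z$. It does not control tuples having two entries in $Z$. So the colours of the latter must not be dictated by other tuples, and we isolate the configuration in which they might be.

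\begin{definition}
A line $Z$ is a \textbf{pivot} of a set $X\subseteq Y$ if there are $y\in Z$, $h\in W\setminus\{1\}$, and $f\in\Gamma\setminus W$ such that $fy\in X$ and $fhy\in X$.
\end{definition}

It is not enough to avoid pivots at the next step. We need an order of labelling that avoids them at all later steps too, and this is the purpose of (C3) below.

\begin{definition}
A union $L\subseteq Y$ of finitely many lines is \textbf{clean} if:
\begin{itemize}
\item[(C1)] every line outside $L$ is regular;
\item[(C2)] every finite subset of $Y$ with non-trivial pointwise stabiliser has a $\Gamma$-translate contained in $L$;
\item[(C3)] every non-empty finite set $\cU$ of lines outside $L$ has a member that is not a pivot of $L\cup\bigcup\cU$.
\end{itemize}
A \textbf{state} is a triple $(Y,L,\lambda)$, where $L\subseteq Y$ is clean and $\lambda$ is a labelling that is coherent on $L$. A state $(Y',L',\lambda')$ \textbf{extends} it along a $\Gamma$-map $\pi\colon Y\to Y'$ if $\pi L\subseteq L'$ and $\lambda'\circ\pi=\lambda$ on $L$.

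For finite $m$, a state is \textbf{admissible} if $Y$ is a finite disjoint union of sets $\Gamma/V$ with $V\leq W$, and $L$ contains their roots and is downward closed under $\prec$. For $m=\infty$, a state is \textbf{admissible} if $Y$ is finitely presented.
\end{definition}

Conditions (C1) and (C2) pass to supersets of $L$. We shall prove that an admissible state can be extended so as to use any given point of $M$ as a label (Lemma~\ref{lem:orbit}), and so as to label any given point of $Y$ (Lemmas~\ref{lem:finite} and~\ref{lem:infinite}).

\subsection{The two basic steps}

\begin{lemma}\label{lem:orbit}
Let $(Y,L,\lambda)$ be an admissible state and let $a\in M$. There is an admissible extension in which $a$ is a label.
\end{lemma}

\begin{proof}
Assume that $a\notin\lambda(L)$, and let $V$ be the stabiliser of $a$ in $W$. Put $Y':=Y\sqcup\Gamma/V$ and $L':=L\sqcup W/V$, and extend $\lambda$ by $hV\mapsto ha$. This labelling is injective. If a tuple $\bar y$ from $L'$ has an entry in $W/V$ and $f\bar y$ also lies in $L'$, then $f\in W$. So the labelling is coherent.

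Condition (C1) follows from Lemma~\ref{lem:rank}(3). For (C2), we need only consider a set $P$ that meets $\Gamma/V$, and after translating we may assume that it contains the point $V$. Its pointwise stabiliser is then a non-trivial subgroup of $W$, so $P\subseteq L'$ by (C1).

For (C3), note that the points witnessing that a line is a pivot lie in the same $\Gamma$-orbit as that line. If $\cU$ has members in $Y$, we can therefore apply (C3) for $L$ to those members. Otherwise, take a member of largest rank. The root has rank $0$, so this member is not a pivot of $L'\cup\bigcup\cU$, by Lemma~\ref{lem:rank}(2).

Admissibility is clear for finite $m$. For $m=\infty$, the set $F/V$ has a core consisting of one vertex if $V$ is trivial, and of a cycle reading a power of $w$ otherwise.
\end{proof}

The second step makes the free choices. The finite set $B$ below is the part of the future that we foresee.

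\begin{lemma}\label{lem:line}
Let $(Y,L,\lambda)$ be a state, let $Z=Wz$ be a line outside $L$, and suppose that $L\cup Z$ is clean. For $a\in M$, let $\lambda_a$ be the labelling of $L\cup Z$ which extends $\lambda$ and sends $z$ to $a$. Let $B\subseteq L\cup Z$, $E\subseteq M$, and $\Sigma\subseteq W\setminus\{1\}$ be finite. Then there is $a\in M\setminus E$, moved by all members of $\Sigma$, such that $\lambda_a$ is coherent on $B$.
\end{lemma}

\begin{proof}
The labelling $\lambda_a$ exists because $Z$ is regular. Call a $k$-element subset of $L\cup Z$ \emph{inner} if it has at least two points in $Z$, \emph{old} if it has a translate in $L$, and \emph{new} if it is neither. A new set has exactly one point in $Z$. By (C3) for $L$ with $\cU=\{Z\}$, the line $Z$ is not a pivot of $L\cup Z$. Hence
\begin{equation}\label{eq:inner}
\text{if $P$ is inner and $fP\subseteq L\cup Z$, then $f\in W$.}
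\end{equation}

\textbf{Claim:} Every new set $P$ has trivial setwise stabiliser.

\begin{proof}[Proof of the Claim]
By (C2) the pointwise stabiliser of $P$ is trivial, so its setwise stabiliser is finite. Suppose that the latter contains $f\neq1$. By Fact~\ref{fact:KMS}, $f=e^{-1}he$ for some $e\in\Gamma$ and $h\in W\setminus\{1\}$. We have $e\notin W$, since otherwise $f$ would move the only point of $P\cap Z$ to another point of $Z$.

Let $y\in P$. The points $e^{-1}(ey)=y$ and $e^{-1}h(ey)=fy$ lie in $L\cup Z$, so the line of $ey$ is a pivot of $L\cup Z$. This line is contained in $L\cup Z$, because that set is clean. It is not $Z$, because $Z$ is not such a pivot. Thus $eP\subseteq L$ and $P$ is old, a contradiction.
\end{proof}

Consider the tuples that enumerate translates of old or new sets. They have a $\Gamma$-invariant and $\Sym(k)$-equivariant colouring $\chi$ which gives each tuple from $L$ the colour of its label. Indeed, on translates of old sets this requirement determines $\chi$, and it is consistent because $\lambda$ is coherent. For each orbit of new sets we colour one enumeration of one representative arbitrarily, and by the Claim this choice extends to the orbit.

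Take a finite $\Sigma_0\subseteq W$ with $B\cap Z\subseteq\Sigma_0z$, and put $B_0:=\Sigma_0^{-1}(B\cap L)$. Then $\chi$ makes $B_0\cup\{z\}$ a one-point extension of $B_0\cong\lambda(B_0)$. Since $g$ is spreading, this extension is realised by some $a\notin E\cup\lambda(B_0)$ that is moved by all non-trivial elements of $\Sigma\cup\Sigma_0^{-1}\Sigma_0$. In particular, $\lambda_a$ is injective on $B$.

An injective $k$-tuple from $B$ with at most one entry in $Z$ lies in $L$ or is a $W$-translate of a tuple from $B_0\cup\{z\}$. So its label has the colour given by $\chi$, and coherence holds among such tuples. If one of two tuples $\bar y$ and $f\bar y$ from $B$ has two entries in $Z$, then $f\in W$ by~\eqref{eq:inner}. Their labels then have the same colour because $g$ is an automorphism.
\end{proof}

When $g$ has finite order, the whole future of a point can be foreseen, and nothing more is needed.

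\begin{lemma}\label{lem:finite}
Suppose that $m$ is finite. For every admissible state $(Y,L,\lambda)$ and every $y\in Y$, there is an admissible extension $(Y,L',\lambda')$ along the identity with $y\in L'$.
\end{lemma}

\begin{proof}
Every downward closed union $L'\supseteq L$ of finitely many lines is clean. To check (C3), take $Z\in\cU$ of largest rank. If $Z$ were a pivot of $L'\cup\bigcup\cU$, then by Lemma~\ref{lem:rank}(2) we would have $Z\prec Z'$ for some line $Z'$ of this set. But $Z'\notin\cU$ by the choice of $Z$, and $Z'\not\subseteq L'$ because $L'$ is downward closed.

Now consider the line of $y$ and its finitely many predecessors. Add those that are not in $L$ one at a time, in order of increasing rank. All lines are finite, so at each step we can apply Lemma~\ref{lem:line} with $B$ equal to the whole set being labelled.
\end{proof}

\subsection{Automorphisms of infinite order}

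In this subsection $m=\infty$. Thus $\Gamma=F$, and the regular lines are the infinite ones. The orbit of the point given by Lemma~\ref{lem:line} may now be finite, or it may already be in use; the latter is unavoidable when $g$ is a single cycle. In both cases we shall pass to a quotient of $Y$. We start by describing pivots geometrically.

\begin{lemma}\label{lem:bridge}
\begin{enumerate}
\item Let $f\in F\setminus W$ and $h\in W\setminus\{1\}$. Let $\beta$ be the bridge between $\Ax(1)$ and $\Ax(f)$, taken to be empty if they meet. Then $\Ax(f)$ and $\Ax(fh)$ are disjoint. The bridge between them is the union of $\beta$, $\beta h$, and a segment $\sigma$ of $\Ax(1)$ with at least one edge.
\item Let $S$ be a core of $Y$, let $X\subseteq Y$ be a union of lines, and let $Z$ be a pivot of $X$ whose track misses $S$. Then the track of some line of $X$ is strictly further from $S$ than the track of $Z$.
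\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:overlap}, the nearest-point projection of $\Ax(f)$ to $\Ax(1)$ has fewer than $n$ edges. Right multiplication by $h$ sends $\Ax(f)$ to $\Ax(fh)$ and translates $\Ax(1)$ by a non-zero multiple of $n$. So the projections of $\Ax(f)$ and $\Ax(fh)$ are disjoint, which gives (1).

For (2), let $y,h,f$ witness that $Z$ is a pivot. The distance from $S$ to the track of $Wey$ equals the distance from the subtree $o_y^{-1}(S)$ to $\Ax(e)$. This subtree misses $\Ax(1)$, and so projects to a single vertex of it. The projection of one of $\Ax(f)$ and $\Ax(fh)$ avoids that vertex. That axis is strictly further from $o_y^{-1}(S)$ than $\Ax(1)$ is.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $Y$ be finitely presented, let $L\subseteq Y$ be clean, and let $y\in Y$. There are clean sets $L=L_0\subseteq L_1\subseteq\dots\subseteq L_s$, each obtained from the previous one by adding a line, with $y\in L_s$.
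\end{lemma}

\begin{proof}
Take a finite core $S$ containing $y$ and a point of each line of $L$. There are finitely many flags at vertices of $S$, so finitely many tracks meet $S$. Consider the lines outside $L$ with such a track. By applying (C3) repeatedly, choosing the last line first, we can list them as $Z_1,\dots,Z_s$ so that $Z_i$ is not a pivot of $L_i:=L\cup Z_1\cup\dots\cup Z_i$.

It remains to check (C3) for $L_i$. If the track of some member of $\cU$ misses $S$, take a member whose track is furthest from $S$ and apply Lemma~\ref{lem:bridge}(2). Otherwise, take the member $Z_j$ with the largest index.
\end{proof}

\begin{definition}
Let $L\subseteq Y$ be clean, and fix a set $I$ of representatives of the infinite lines of $L$. Let $c,c'\in I$, possibly equal, and let $D\geq1$. The associated \textbf{gluing of length $D$} is the quotient map $\pi\colon Y\to Y'$ by the smallest $F$-invariant equivalence relation that identifies $w^Dc$ with $c'$. We regard the identity of $Y$ as a gluing of length $\infty$.
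\end{definition}

The point of the next proposition is that $B$ is chosen before the gluing is known.

\begin{prop}\label{prop:glue}
Let $Y$ be finitely presented, let $L\subseteq Y$ be non-empty and clean, and let $I$ be as above. There are a finite set $B\subseteq L$ and an integer $D_0\geq1$ such that every gluing $\pi\colon Y\to Y'$ of length $D\geq D_0$ has the following properties.
\begin{enumerate}
\item The $F$-set $Y'$ is finitely presented. If $D$ is finite, the only identifications that $\pi$ makes on $L$ are those generated by $w^{D+j}c=w^jc'$, for $j\in\mathbb Z$.
\item If $\lambda'$ is an injective labelling of $\pi L$ and $\lambda'\circ\pi$ is coherent on $B$, then $\lambda'$ is coherent on $\pi L$.
\item The set $\pi L$ is clean.
\end{enumerate}
\end{prop}

\begin{proof}
Outside a finite core that meets every line of $L$, the tracks of $L$ form finitely many geodesic rays in the attached trees. By Fact~\ref{fact:overlap}, any two of these have finite intersection. So only finitely many vertices carry two flags of $L$. Choose a finite core $C$ containing those vertices, the set $I$, and a point of every line of $L$.

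Each finite line of $L$ now has its track in $C$. The track of each infinite one consists of an incoming ray, a finite stretch in $C$, and an outgoing ray. All these rays are disjoint outside $C$. Let $C_\infty$ be the union of $C$ and the rays, and let $C_t$ be the $t$-neighbourhood of $C$ in $C_\infty$. Put
\[B:=L\cap C_n\;,\qquad K:=n\,|C_n|\;,\qquad H:=4Kn^2+3K\;,\]
where $|C_n|$ is the number of vertices of $C_n$.

We first describe a core $S$ of $Y'$. For $D=\infty$, let $S:=C_\infty$. For large finite $D$, remove from $C_\infty$ the outgoing ray of $c$ and the incoming ray of $c'$. Insert an arc from the vertex where the former left $C$ to the vertex where the latter entered $C$. Mark the arc so that the path from $c$ along its track, then along the arc, and then along the track of $c'$ up to $c'$, reads $w^D$. The length of the arc is $Dn$ minus a constant. We choose $D_0$ so that it exceeds $2H+2$ for all $c,c'\in I$.

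The resulting graph $S$ is folded, because the ends of the arc are marked like the two rays it replaces. Mark-preserving maps from $S$ to an $F$-set correspond to those from $C$ under which $w^D$ sends the image of $c$ to that of $c'$. Hence the completion of $S$ is $Y'$. The union of $C$ and the arc is a finite core of $Y'$.

Call the arc and the rays of $S$ its \emph{strands}. The flags of $L$ in $C$, together with the flags read along the strands, form complete tracks of $Y'$, and these are the tracks of $\pi L$. Thus:
\begin{itemize}
\item the tracks of $\pi L$ lie in $S$;
\item each vertex of $S\setminus C$ has valency two in $S$ and carries exactly one flag of $\pi L$;
\item $\pi$ maps $C_H$ isomorphically onto the $H$-neighbourhood of $C$ in $S$, and the flags of $L$ there correspond exactly to those of $\pi L$.
\end{itemize}
We use the last item to view $C_H$ as a subgraph of both $Y$ and $Y'$. If $c\neq c'$, their two tracks have merged into one infinite track. If $c=c'$, its track has become periodic with period $Dn$. All other tracks of $L$ are unchanged. This proves (1).

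\medskip
\textbf{Claim 1:} Let $y\in Y'$ and $e\in F$. If $\Ax(e)$ shares at least $K$ edges with $o_y^{-1}(S)$, then $ey\in\pi L$.

\begin{proof}[Proof of Claim 1]
Suppose that $ey\notin\pi L$. The intersection is connected, so it maps to a stretch of the track of $Wey$ lying in $S$. By Fact~\ref{fact:overlap}, this stretch cannot follow a strand for $n$ edges. So either it has fewer than $n\leq K$ edges, or it lies in $C_n$. In the second case it is also a stretch of the track of a line of $Y$ outside $L$. By (C1) it then repeats no flag, and so has fewer than $K$ edges.
\end{proof}

\textbf{Claim 2:} Statement (2) holds.

\begin{proof}[Proof of Claim 2]
Let $\bar y$ and $f\bar y$ be injective $k$-tuples from $\pi L$. We show that their labels have the same colour, by induction on the distance between $\Ax(1)$ and $\Ax(f)$. This is clear for $f\in W$, so assume that $f\notin W$. Let $\beta$ be the bridge between the two axes, or a common vertex if they meet. For each entry $y$ of $\bar y$, the subtree $o_y^{-1}(S)$ contains both axes, and hence contains $\beta$.

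Suppose that $\beta$ shares $K$ edges with some axis $\Ax(e)$. Then $e\bar y$ lies in $\pi L$ by Claim~1. The distances from $\Ax(e)$ to $\Ax(1)$ and to $\Ax(f)$ are smaller than the length of $\beta$, and the second equals the distance from $\Ax(1)$ to $\Ax(fe^{-1})$. So the induction hypothesis applies to $(\bar y,e)$ and to $(e\bar y,fe^{-1})$, and we are done.

Suppose that there is no such axis. The image under $o_y$ of an end of $\beta$ carries two flags of $\pi L$ if $\beta$ is a vertex, and has valency at least three in $S$ otherwise. So it lies in $C$. A reduced path in $S$ with both ends in $C$ either stays in $C$ or crosses the whole arc. The latter would make $\beta$ share $K$ edges with an axis. Hence $o_y(\beta)\subseteq C$ for each entry $y$.

Choose $p\in W$ and $q\in Wf$ within distance $n$ of the corresponding ends of $\beta$. Each $o_y$ maps the path from $p$ along $\Ax(1)$, $\beta$, and $\Ax(f)$ to $q$ into $C_n$. Therefore $p\bar y$ and $q\bar y$ are tuples from $B$, and $qp^{-1}$ sends the first to the second in $Y$ as well. So their labels have the same colour. As they are $W$-translates of $\bar y$ and $f\bar y$, the claim follows.
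\end{proof}

\textbf{Claim 3:} The set $\pi L$ satisfies (C1) and (C2).

\begin{proof}[Proof of Claim 3]
The track of a finite line is periodic, and so lies in $S$. Thus (C1) follows from Claim~1.

Let $P\subseteq Y'$ be finite and fixed pointwise by $f\neq1$. After translating $P$, we may assume that $f$ is cyclically reduced. Let $\Lambda$ be the geodesic of $\TT$ through the powers of $f$. For each $y\in P$, the path $o_y(\Lambda)$ is periodic and reduced, and so lies in $S$. If all these paths lie in $C$, then $P\subseteq C$ is fixed pointwise by $f$ in $Y$ too. It then has a translate in $L$, and we apply $\pi$. Otherwise one of the paths crosses the arc, so $\Lambda$ shares $K$ edges with some axis $\Ax(e)$. Then $eP\subseteq\pi L$ by Claim~1.
\end{proof}

It remains to prove (C3). Suppose, for a contradiction, that $\cU$ is a non-empty finite set of lines outside $\pi L$, each of which is a pivot of $X:=\pi L\cup\bigcup\cU$. We shall show that this configuration lies close to $C$, and hence already occurs in $Y$.

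Applying Lemma~\ref{lem:bridge}(2) to a member furthest from $S$, we see that the track of every $Z\in\cU$ meets $S$. By Claim~1 it does so in a single stretch with fewer than $K$ edges, which we call the \emph{trace} of $Z$. For each $Z\in\cU$, choose witnesses $y,h,f$ to its being a pivot of $X$ for which the distance from $\Ax(1)$ to $\Ax(f)$ is least. Let $\gamma=\beta\cup\sigma\cup\beta h$ be the bridge of Lemma~\ref{lem:bridge}(1). Both $\Ax(f)$ and $\Ax(fh)$ meet $o_y^{-1}(S)$. So $\gamma_Z:=o_y(\gamma)$ is a path in $S$, and $o_y(\sigma)$ is part of the trace of $Z$.

\medskip
\textbf{Claim 4:} Either $\gamma_Z$ lies in $C_{3K}$, or it misses $C$ and has fewer than $3K$ edges.

\begin{proof}[Proof of Claim 4]
Suppose that $\beta$ shares $K$ edges with an axis $\Ax(e)$. Then $\beta h$ shares $K$ edges with $\Ax(eh)$, so $ey,ehy\in\pi L$ by Claim~1. Also $e\notin W$, as $\beta$ has no edge on $\Ax(1)$. Since $\Ax(e)$ is closer to $\Ax(1)$ than $\Ax(f)$ is, this contradicts the choice of $f$.

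So $\beta$, and hence also $\beta h$, shares fewer than $K$ edges with any axis. Moreover, $\sigma$ has fewer than $K$ edges. Thus $\gamma_Z$ cannot follow a strand for $3K$ consecutive edges, which gives the claim.
\end{proof}

We now use the rank. Let $(p,i)$ be a flag at a vertex of $S\setminus C$, and let $(p,j)$ be the flag of $\pi L$ at that vertex. Define the \emph{weight} of $(p,i)$ to be $\rk(u_i^{-1}u_j)$. There are at most $n^2$ possible weights, and the flags of $\pi L$ have weight $0$.

\medskip
\textbf{Claim 5:} Let $(p,i)$ be a flag in the trace of $Z\in\cU$, at distance more than $4K$ from $C$. Then the trace of some member of $\cU$ has a flag of larger weight within distance $4K$ of $p$.

\begin{proof}[Proof of Claim 5]
Let $y,h,f$ be the witnesses chosen for $Z$. Let $u\in\Ax(1)$ be the vertex that $o_y$ sends to this flag, and let $\Ax(e)$ be the axis on which $u$ has phase $j$, where $(p,j)$ is the flag of $\pi L$ at $p$. Then $u\in u_iW\cap u_jWe$, so $e^{-1}\in Wu_i^{-1}u_jW$. Thus $(p,i)$ has weight $\rk(e^{-1})$.

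The path $\gamma_Z$ meets the trace of $Z$, and so has a vertex at distance more than $3K$ from $C$. By Claim~4, the union of $\gamma_Z$ and this trace lies in the strand of $p$, misses $C$, and is within distance $4K$ of $p$. Lifting that part of the strand at $u$, we get $\gamma\subseteq\Ax(e)$.

By the computation above, the flags that $\Ax(f)$ and $\Ax(fh)$ determine at the ends of $\gamma_Z$ therefore have weights $\rk(fe^{-1})$ and $\rk(fhe^{-1})$. By Lemma~\ref{lem:rank}(2), one of these exceeds $\rk(e^{-1})$. That flag belongs to a line of $X$. Its weight is positive, so this line is a member of $\cU$.
\end{proof}

If a trace had a vertex at distance more than $4Kn^2$ from $C$, we could apply Claim~5 $n^2$ times and obtain $n^2+1$ different weights. So all traces lie in $C_{4Kn^2}$, and by Claim~4 all the paths $\gamma_Z$ lie in $C_H$.

For $Z\in\cU$, let $Z^*$ be the line of $Y$ to which the flags of the trace of $Z$ belong when we view them in $Y$. It lies outside $L$. Put $X^*:=L\cup\bigcup_{Z\in\cU}Z^*$. Given $Z$ with its witnesses $y,h,f$, choose $y^*\in Y$ such that $o_{y^*}$ and $o_y$ agree as maps $\gamma\to C_H$. Since $\sigma\subseteq\gamma$, we have $y^*\in Z^*$. The flags that $\Ax(f)$ and $\Ax(fh)$ determine at the ends of $\gamma_Z$ belong to $\pi L$ or to traces. Hence $fy^*,fhy^*\in X^*$. So every $Z^*$ is a pivot of $X^*$, contradicting (C3) for $L$.
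\end{proof}

\begin{lemma}\label{lem:infinite}
Suppose that $m=\infty$. For every admissible state $(Y,L,\lambda)$ and every $y\in Y$, there is an admissible extension $(Y',L',\lambda')$ along a map that sends $y$ into $L'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, there is a chain of clean sets $L=L_0\subseteq\dots\subseteq L_s$ with $y\in L_s$, in which each step adds at most one line. We argue by induction on $s$, for all states at once. The case $s=0$ is trivial, and we may assume that $L_1=L\cup Z$ for a line $Z$ outside $L$.

Fix representatives of the infinite lines of $L_s$, and let $z$ be that of $Z$. Apply Proposition~\ref{prop:glue} to each of $L_1,\dots,L_s$. Let $D_0$ be the largest of the resulting integers, and let $B$ be the finite set obtained for $L_1$. By Lemma~\ref{lem:line}, there is $a\in M$ such that $\lambda_a$ is coherent on $B$ and:
\begin{itemize}
\item $a$ is not the label of a point on a finite line of $L$;
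\item $a\neq g^j\lambda(c)$ whenever $c\in L$ is a representative and $|j|<D_0$;
\item $g^ja\neq a$ for $0<j<D_0$.
\end{itemize}
We choose a gluing $\pi\colon Y\to Y'$ according to the orbit of $a$. If the orbit is finite, of size $D$, it is disjoint from $\lambda(L)$, and we identify $w^Dz$ with $z$. If $a=g^j\lambda(c)$ for a representative $c\in L$, we identify $w^jc$ with $z$ when $j>0$, and $w^{-j}z$ with $c$ when $j<0$. Otherwise the orbit is infinite and disjoint from $\lambda(L)$, and we take the identity.

In each case the length is at least $D_0$. By Proposition~\ref{prop:glue}(1), $\lambda_a=\lambda'\circ\pi$ for an injective labelling $\lambda'$ of $\pi L_1$. By the rest of that proposition, $(Y',\pi L_1,\lambda')$ is an admissible extension of our state, and $\pi L_1\subseteq\dots\subseteq\pi L_s$ is a shorter chain of clean sets. Apply the induction hypothesis to this chain and to $\pi(y)$.
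\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thm:main}
Let $M$ be the random $\cC$-structure, let $g\in\Aut(M)$ be spreading, and let $w\in F$ be a word that is not a proper power. Then there are $g_1,\dots,g_r\in\Aut(M)$ with $w(g_1,\dots,g_r)=g$.
\end{theorem}

\begin{proof}
If $g=1$, take every $g_i=1$. Otherwise, start with the empty state. The set $M$ and all our $\Gamma$-sets are countable. So Lemmas~\ref{lem:orbit}, \ref{lem:finite}, and~\ref{lem:infinite} give a sequence of admissible states $(Y_i,L_i,\lambda_i)$, each extending the previous one, with two properties: every point of $M$ lies in some $\lambda_i(L_i)$, and every point of every $Y_i$ is mapped into $L_j$ for some $j\geq i$.

Let $Y$ be the direct limit of the $\Gamma$-sets $Y_i$. The labellings induce a $W$-equivariant surjection $\lambda\colon Y\to M$, which is injective because each $\lambda_i$ is. Use $\lambda$ to transport the action of $\Gamma$ to $M$. Then $w$ acts as $g$.

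Let $f\in\Gamma$. Any injective $k$-tuple from $Y$ is represented, at a sufficiently late stage, by a tuple $\bar y$ such that $\bar y$ and $f\bar y$ both lie in $L_i$. By coherence, $f$ preserves its colour. Thus $\Gamma$ acts on $M$ by automorphisms, and we let $g_1,\dots,g_r$ be the images of $x_1,\dots,x_r$.
\end{proof}

\section{Random structures: spreading and proper powers}\label{sec:random}

We now verify the hypothesis of Theorem~\ref{thm:main}, and check that proper powers have to be excluded. Both arguments are well known for the random graph. The first is a variant of an observation used by Macpherson and Tent~\cite{MT}, and for the second see~\cite{Cam}.

\begin{lemma}\label{lem:spreading}
If $|\cC|\geq2$, then every automorphism of the random $\cC$-structure $M$ is spreading.
\end{lemma}

\begin{proof}
Let $h\in\Aut(M)$ move a point $b$. Choose an injective $(k-1)$-tuple $\bar b$ that contains $b$ but not $hb$. The underlying sets of $\bar b$ and $h\bar b$ differ, so a one-point extension may give $(*,\bar b)$ and $(*,h\bar b)$ different colours. Every realisation of such an extension is moved by $h$. In particular, $h$ moves infinitely many points.

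Now let a one-point extension of a finite set $A$ be given. We can choose $b$ as above with $b,hb\notin A$. Then neither $\bar b$ nor $h\bar b$ lies in $A$. So the given extension can be enlarged to a one-point extension of $A\cup\bar b\cup h\bar b$ all of whose realisations are moved by $h$. Do this successively for all $h\in\Sigma$, and apply the extension property.
\end{proof}

\begin{lemma}\label{lem:cycle}
The random $\cC$-structure has an automorphism that is not a $d$-th power for any $d\geq2$.
\end{lemma}

\begin{proof}
The group $\mathbb Z$ acts freely by translation on its $k$-element subsets. For each orbit, give the increasing enumerations of its members a common colour, chosen uniformly and independently at random. This determines a translation-invariant $\cC$-structure on $\mathbb Z$.

Let $A\subseteq\mathbb Z$ be finite, and let $a_1<a_2<\cdots$ be sufficiently large and far apart. The sets $A'\cup\{a_i\}$, where $A'\subseteq A$ has $k-1$ elements, then lie in distinct orbits. So each prescription of colours over $A$ is almost surely realised by infinitely many $a_i$. There are countably many such requirements, and hence the structure almost surely has the extension property.

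The shift $a\mapsto a+1$ is an automorphism of this structure. Any root of it commutes with it, and so is a translation. Thus it has no $d$-th root for $d\geq2$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $M$ be the random $\cC$-structure, where $|\cC|\geq2$; for example, let $M$ be the random graph. A word is universal for $\Aut(M)$ if and only if it is not a proper power.
\end{corollary}

\begin{proof}
Words that are not proper powers are universal by Theorem~\ref{thm:main} and Lemma~\ref{lem:spreading}. Proper powers are not universal by Lemma~\ref{lem:cycle}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:line} uses that every colouring of $B_0\cup\{z\}$ extending that of $B_0$ is realised in $M$. This fails for structures with forbidden configurations, such as the generic triangle-free graph or the random poset. We do not know whether the conclusion of Corollary~\ref{cor:main} holds for them.
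\end{remark}

\end{document}
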